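\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\End{End}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\LT{LT}
\DeclareMathOperator\psl{psl}
\DeclareMathOperator\spl{sl}
\newcommand\ot{\otimes}
\newcommand\pair[2]{\langle #1,#2^\vee\rangle}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fk{\mathfrak k}
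\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\fs{\mathfrak s}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cJ{\mathcal J}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\al{\alpha}
\newcommand\ep{\varepsilon}
\newcommand\Gm{\Gamma}
\newcommand\lm{\lambda}
\newcommand\Lm{\Lambda}
\newcommand\sg{\sigma}
\newcommand\De{\Delta}
\newcommand\Dec{\Delta^\times}
\newcommand\blm{{\bar\lambda}}
\newcommand\bLm{{\bar\Lambda}}
\newcommand\bbZ{\mathbb Z}
\newcommand\bbG{\mathbb G}
\newcommand\boldm{{\mathbf m}}
\newcommand\bq{{\mathbf q}}
\newcommand\bmu{{\boldsymbol\mu}}

\begin{document}

\title{Multiloop realization of Lie tori over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allison, Berman, Faulkner and Pianzola proved that, over an algebraically
closed field of characteristic $0$, a centreless Lie torus is a multiloop Lie
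torus exactly when it is finitely generated over its centroid. We prove this
over every field of characteristic other than $2$ and $3$, and in
characteristic $3$ for every type other than G$_2$ and BC$_1$. We show that it
fails in those two cases and in characteristic $2$. In the range where it
holds, we also determine the centreless Lie tori that are not finitely
generated over their centroids. Finally, we show that multiloop Lie tori over
an algebraically closed field of characteristic $p\ge5$ lift canonically to
characteristic~$0$.
\end{abstract}

\maketitle

A \emph{Lie torus} is a Lie algebra graded by $Q\times\Lm$, where $Q$ is the
root lattice of a finite irreducible root system $\De$ and $\Lm$ is a lattice,
in which the homogeneous spaces belonging to nonzero roots are lines that pair
off into copies of $\spl_2$. In characteristic $0$ the centreless Lie tori are
the centreless cores of extended affine Lie algebras \cite{Y2,N1}. A Lie torus
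is called \emph{fgc} if it is a finitely generated module over its centroid.
The realization theorem of Allison, Berman, Faulkner and Pianzola
\cite[Thm.~3.3.1]{ABFP2} says that, over an algebraically closed field of
characteristic $0$, the fgc centreless Lie tori are precisely the
\emph{multiloop Lie tori}. These are built from a finite dimensional simple
Lie algebra and commuting automorphisms of finite order satisfying three
conditions (A1)--(A3). Over the same fields, Naoi \cite{Na} determined which
multiloop algebras become Lie tori after regrading, and Allison \cite{A}
studied the isomorphism problem for fgc Lie tori.

The axioms of a Lie torus make sense over any field (see \cite{N2}), and the
coordinate algebras of several types have been classified in positive
characteristic \cite{Y1,AFY,NT}. In this paper we decide over which fields the
realization theorem is true. The theory of \cite{ABFP1} expresses a
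graded-simple fgc Lie torus, over any field, as a loop algebra of a finite
dimensional simple Lie algebra $\fs$ graded by a finite group. In
characteristic $p$ this leaves two difficulties. The algebra $\fs$ might not
come from an algebraic group, and the order of the finite group might be
divisible by $p$, so that the grading does not come from automorphisms. Both
things happen for the graded-simple algebra of derivations of $k[z^{\pm1}]$
when $p\ge5$.

We show that neither happens for a Lie torus of type $\De$ over a field $k$ of
characteristic $p\ge0$, provided that
\begin{equation}
\tag{H}
p\ne2,\quad\text{and $\De$ is not of type G$_2$ or BC$_1$ if $p=3$.}
\end{equation}
Our main result, Theorem \ref{thm:realization}, is that the realization
theorem holds under (H). The field need not be algebraically closed or even
perfect. We give counterexamples for both excluded types in characteristic
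$3$, and also in characteristic $2$. Thus \emph{the realization theorem holds
for all Lie tori over $k$ if and only if $p\ne2,3$}, and in odd characteristic
the question is settled for each type separately. We do not settle it type by
type in characteristic~$2$.

Our second result, Theorem \ref{thm:fgc}, accounts for the remaining Lie tori.
Under (H), a centreless Lie torus that is not fgc is a projective special
linear algebra over a quantum torus, possibly after a quadratic extension of
$k$ in type A$_1$. In characteristic $0$ this rests on a theorem announced by
Neher \cite[Thm.~7]{N1} (see \cite[Remark 1.4.3]{ABFP2}), which has been
obtained from the separate classifications for the various types. Our proof
uses no classification outside type A. Our third result, Theorem
\ref{thm:lift}, reduces the classification of fgc Lie tori over an
algebraically closed field of characteristic $p\ge5$ to the classification in
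characteristic~$0$.

Several of our methods have precedents. Recognizing $\fs$ from the algebraic
group generated by exponentials is an idea of Premet, developed for $5$-graded
Lie algebras by Boelaert, De Medts and Stavrova \cite[Thm.~4.1.8]{BDS}. For
$p\ge5$, the fact that $\fs$ is of Chevalley type also follows from a theorem
of Stavrova \cite{Sta}, which for $p=5$ uses the classification of simple
modular Lie algebras. Here the exponentials are constructed directly, also for
$p=3$ and $p=5$. The coordinatization in type A follows Berman and Moody
\cite{BM}, and the lifting of finite groups of order prime to $p$ is due to
Larsen \cite{La}. Gradings by finite cyclic groups on classical simple Lie
algebras in prime characteristic have recently been classified by Kochetov and
Yadav \cite{KY}.

The paper is arranged as follows. Section \ref{sec:tori} constructs root
automorphisms of a Lie torus, and section \ref{sec:fgc} studies the fgc
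condition. The realization theorem is proved in section \ref{sec:real}.
Section \ref{sec:lift} contains the comparison with characteristic $0$, and
section \ref{sec:ex} the counterexamples.

\medskip\noindent
\textbf{Assumptions and notation:}
The letter $k$ denotes a field of characteristic $p\ge0$ with algebraic
closure $\bar k$, and $\Lm$ is a free abelian group of rank $n\ge1$. By $\De$
we mean a finite irreducible root system in a rational vector space, possibly
not reduced, with $0$ adjoined. We write $\Dec=\De\setminus\{0\}$. The root
lattice is $Q$, the Weyl group is $W$, and $w_\al$ is the reflection in $\al$.

\section{Lie tori}
\label{sec:tori}

\subsection{Definitions and basic properties}

\begin{definition}
A \emph{Lie torus} of \emph{type} $\De$ and \emph{nullity} $n$ is a
$Q\times\Lm$-graded Lie algebra $\cL=\bigoplus\cL_\al^\lm$ over $k$ with the
following properties, where $\cL_\al=\bigoplus_\lm\cL_\al^\lm$ and
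$\cL^\lm=\bigoplus_\al\cL_\al^\lm$.
\begin{itemize}
\item[(LT1)] $\cL_\al\ne0$ if and only if $\al\in\De$.
\item[(LT2)] $\cL_\al^0\ne0$ for each indivisible $\al\in\Dec$. If $\al\ne0$
and $\cL_\al^\lm\ne0$, then $\cL_\al^\lm=ke_\al^\lm$ and
$\cL_{-\al}^{-\lm}=kf_\al^\lm$, where $\ad[e_\al^\lm,f_\al^\lm]$ acts on each
$\cL_\beta$ as the scalar $\pair\beta\al$.
\item[(LT3)] The spaces $\cL_\al$ with $\al\ne0$ generate $\cL$.
\item[(LT4)] The elements $\lm$ with $\cL^\lm\ne0$ generate $\Lm$.
\end{itemize}
This is the definition in \cite{ABFP2}, with the normalization called (LT5)
there included in (LT1). A \emph{bi-isomorphism} is an isomorphism of Lie
algebras that respects the gradings up to an isomorphism of the groups $Q$ and
an isomorphism of the groups $\Lm$.
\end{definition}

We use the following part of the Correspondence Theorem of
\cite[\S\S4--7]{ABFP1}, which holds over any field.

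\begin{theorem}
\label{thm:loop}
Let $\cB$ be a graded-simple algebra, graded by a free abelian group $M$ of
finite rank, that has a homogeneous space of dimension $1$. Then the centroid
of $\cB$ is graded-isomorphic to $k[\Gm]$ for a subgroup $\Gm$ of $M$. If
$\fm$ is the augmentation ideal, the $M/\Gm$-graded algebra
$\bar\cB=\cB/\fm\cB$ is central simple, and $x\mapsto\bar x\ot z^\lm$
$(x\in\cB^\lm)$ is an isomorphism of $\cB$ onto the loop algebra
$\bigoplus_{\lm\in M}\bar\cB^\blm\ot z^\lm$. Conversely, the loop algebra of a
central simple $M/\Gm$-graded algebra is graded-simple with centroid $k[\Gm]$.
\end{theorem}

\emph{In sections \ref{sec:tori} and \ref{sec:fgc}, $\cL$ is a centreless Lie
torus of type $\De$, and \emph{(H)} holds.} Then every nonzero integer
$\pair\beta\al$, with $\al,\beta\in\Dec$, is nonzero in $k$. As $\cL$ is
centreless, $h_\al=[e_\al^\lm,f_\al^\lm]$ does not depend on $\lm$.

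\begin{lemma}
\label{lem:simple}
$\cL$ is graded-simple for the $Q\times\Lm$-grading. Its centroid $C$
preserves each $\cL_\al$, and $C\simeq k[\Gm]$ for a subgroup $\Gm$ of $\Lm$.
\end{lemma}

\begin{proof}
An ideal contained in $\cL_0$ commutes with $\cL_\al$ for $\al\ne0$, so it is
central and hence zero. A nonzero graded ideal therefore contains some
$e_\al^\lm$, hence $h_\al$, hence every $\cL_\beta$ with $\pair\beta\al\ne0$.
Since $\De$ is irreducible, it equals $\cL$. Now apply Theorem \ref{thm:loop}.
An invertible homogeneous element of $C$ has $Q$-degree $0$ because $\De$ is
finite.
\end{proof}

\subsection{Root strings}

Let $(e,h,f)$ be the standard basis of $\spl_2(k)$. We call a $\bbZ$-graded
module $V=\bigoplus V_{[j]}$ \emph{small} if $e$ and $f$ have degrees $2$ and
$-2$, $h$ acts as $j$ on $V_{[j]}$, and $V_{[j]}=0$ for $|j|>c$, where $c$ is
an integer with $c!\ne0$ in $k$. We refer to $j$ as the \emph{weight}. Let
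$S^j$ be the $j$th symmetric power of the natural module.

\begin{lemma}
\label{lem:small}
If $V$ is small and $j\ge0$, then $e^j:V_{[-j]}\to V_{[j]}$ and
$f^j:V_{[j]}\to V_{[-j]}$ are bijective.
\end{lemma}

\begin{proof}
Let $m$ be the largest weight, let $0\ne v\in V_{[m]}$, and let $r$ be maximal
with $f^rv\ne0$. Then $m-2r\ge-c$, so $r\le c$. We have
$ef^iv=i(m-i+1)f^{i-1}v$, and hence $(r+1)(m-r)=0$ in $k$. If $r=c$, then
$m=c$. If $r<c$, then $r+1\ne0$ in $k$ and $|m-r|\le c$. In both cases
$m=r\ge0$. So $V_{[m]}$ generates a direct sum of copies of $S^m$, for which
the assertion holds. Pass to the quotient and use induction on $m$.
\end{proof}

Let $e=e_\al^\lm$, $f=f_\al^\lm$ and $h=h_\al$, and give $\cL_\beta$ the
weight $\pair\beta\al$. We call $\al$ \emph{critical} if $p=3$ and
$2\al\in\De$. If $\al$ is not critical, then $\cL$ is a small module. If $\al$
is critical, then $\De$ has type BC$_\ell$ with $\ell\ge2$, and the sum of the
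$\cL_\beta$ with $\beta\notin\bbZ\al$ is a small module with weights $0,\pm2$.
In all cases
\begin{equation}
\label{eq:onto}
\cL_\beta^\mu=[e_\al^\lm,\cL_{\beta-\al}^{\mu-\lm}]
\quad\text{if $\beta\in\Dec$, $\beta\ne\al$ and $\pair\beta\al>0$.}
\end{equation}
This follows from Lemma \ref{lem:small} unless $\beta=2\al$, and then from
$[e,[f,x]]=4x$ for $x\in\cL_{2\al}$. In particular,
\begin{equation}
\label{eq:twoalpha}
\cL_{2\al}^0=0\quad\text{for }\al\in\Dec.
\end{equation}

\subsection{Root automorphisms}

In positive characteristic the truncated exponential of a nilpotent derivation
need not be an automorphism. We now show that this difficulty does not arise
for $\ad e$.

\begin{proposition}
\label{prop:exp}
There is a small graded submodule $V$ that generates $\cL$ as an algebra, and
an automorphism $E_e(t)=\sum_it^iE_e^{(i)}$ of $\cL\ot k[t]$ that agrees with
$\sum_{i\le c}t^i(\ad e)^i/i!$ on $V$. The module $V$ is a sum of spaces
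$\cL_\beta$, and $V=\cL$ if $\al$ is not critical.
\end{proposition}

\begin{proof}
Write $d=\ad e$ and $E=\sum_{i\le c}t^id^i/i!$. We may assume that $p>0$.

Suppose first that $\al$ is not critical, so that $d^{c+1}=0$ and $c<p$. By
the Jacobi identity,
\[\fk=\{a\in\cL\mid E[a,b]=[Ea,Eb]\text{ for all }b\in\cL\}\]
is a subalgebra. The coefficient of $t^j$ in $[Ea,Eb]-E[a,b]$ vanishes for
$j<p$ by the Leibniz rule. If $a$ has weight $i$, this coefficient only
involves weights $\ge i-c+2j$, so it also vanishes when $i+2j>2c$. Hence $\fk$
contains all elements of weight $\ge0$. For $a=f$, the only case left is
$j=p=c+1$. Since $Ef=f+th-t^2e$, the coefficient is then
\[\frac{[h,d^cb]}{c!}-\frac{d^cb}{(c-1)!},\]
which is zero because $d^cb$ has weight $c$. Thus $f\in\fk$, and Lemma
\ref{lem:small} gives $\fk=\cL$.

Now let $\al$ be critical. Choose a divisible root $\delta\ne0$ orthogonal to
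$\al$, and let $V$ be the sum of the $\cL_\beta$ with $\pair\beta\delta$ odd.
Then $V\oplus[V,V]$ is a graded ideal, so it equals $\cL$, and $[V,V]$ acts
faithfully on $V$. It is therefore enough to show that $E$ preserves the
product $[[a,b],a']$ on $V$, for then $[a,b]\mapsto[Ea,Eb]$ gives the required
extension.

The module $V$ is small with weights $0,\pm2$. By Lemma \ref{lem:small}, it is
the direct sum of the submodule generated by $V_{[2]}$ and the kernel of $e$
in $V_{[0]}$. So it is a direct sum of copies of $S^2$ and $S^0$. These are
self-dual $\SL_2$-modules, on which $E$ is the action of the upper
unitriangular group. Restricting the triple product to three summands and
projecting to a fourth, we obtain a tensor $v\in(S^2)^{\ot r}$, with $r\le4$,
that has weight $0$ and is killed by $e$ and $f$. We must show that the
divided powers $e^{(i)}$, $i\ge1$, kill $v$. This is clear for $i=1,2,4$,
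because $ie^{(i)}=e^{(i-1)}e$, and for $i>4$ by weights. The tensor $e^{(3)}v$
has weight $6$, and
\[fe^{(3)}v=e^{(3)}fv-e^{(2)}(h+2)v=0.\]
But $f$ is injective in weight $6$. This is clear for $r\le3$. For $r=4$, a
basis consists of the four tensors with one factor of weight $0$ and three of
weight $2$. The image of each has a nonzero term with a factor of weight $-2$,
and these four terms are independent. Hence $e^{(3)}v=0$.
\end{proof}

The following properties hold on $V$, and therefore on $\cL$. We have
$E_e(t+t')=E_e(t)E_e(t')$ and $E_e^{(1)}=\ad e$. The map $E_e^{(i)}$ has
degree $(i\al,i\lm)$ and commutes with $C$. If $\kappa$ is an automorphism of
$\cL$ preserving every homogeneous space and $\kappa e=\chi e$, then
\begin{equation}
\label{eq:conj}
\kappa E_e^{(i)}\kappa^{-1}=\chi^iE_e^{(i)}.
\end{equation}

\begin{lemma}
\label{lem:weyl}
The automorphism $\omega_e=E_e(1)E_f(-1)E_e(1)$ satisfies
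\[\omega_e(\cL_\beta^\mu)=\cL_{w_\al\beta}^{\mu-\pair\beta\al\lm}.\]
If $\beta\in\Dec$ and $\beta-\al\notin\De$, then $\omega_e$ agrees on
$\cL_\beta$ with $E_e^{(j)}$, where $j=-\pair\beta\al$.
\end{lemma}

\begin{proof}
The usual calculation in $\SL_2$ gives $\omega_e(h)=-h$. (In the critical case
it shows that $\omega_e$ conjugates $\ad h$ to $-\ad h$ on $V$, which
suffices.) Also $\omega_e$ preserves each string
$\bigoplus_i\cL_{\beta+i\al}^{\mu+i\lm}$. If the string lies in $V$, its terms
have distinct eigenvalues for $\ad h$. This proves the first claim on $V$, and
hence on $\cL$. For the second, let $v\in\cL_\beta$. Then $E_e(1)$ fixes
$\omega_ev$, so $\omega_ev=E_f(-1)E_e(1)v$. Compare the components in
$\cL_{\beta+j\al}$, the last term of the string.
\end{proof}

\begin{corollary}
\label{cor:index}
For $\beta\in\Dec$, the set $\Lm_\beta=\{\mu\mid\cL_\beta^\mu\ne0\}$ satisfies
$\Lm_\beta+12\Lm=\Lm_\beta$. Moreover, $\cL$ is fgc if and only if $\Lm/\Gm$
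is finite.
\end{corollary}

\begin{proof}
We have $\Lm_{w_\al\beta}=\Lm_\beta-\pair\beta\al\lm$ for $\lm\in\Lm_\al$.
Taking $\al$ indivisible and $\lm=0$ gives $\Lm_{w\beta}=\Lm_\beta$ for
$w\in W$. So, for all $\al\in\Dec$ and $\lm\in\Lm_\al$, translation by
$\pair{w\beta}\al\lm$ preserves $\Lm_\beta$. For some $w$ this integer is
nonzero, and then it divides $12$. As the sets $\Lm_\al$ generate $\Lm$, the
first claim follows. If $\cL$ is fgc, then $\Lm_\beta$ is a finite union of
cosets of $\Gm$, so $\Lm/\Gm$ is finite. Conversely, if $\Lm/\Gm$ is finite,
the $C$-modules $\cL_\al$ with $\al\ne0$ are finitely generated, and hence so
is $\cL_0=\sum_{\al\ne0}[\cL_\al,\cL_{-\al}]$.
\end{proof}

\section{The fgc condition}
\label{sec:fgc}

Fix a base of $\De$, and let $\theta$ be the highest root. Fix
$\lm_0\in\Lm_\theta$, with $\lm_0=0$ if $\De$ is reduced. \emph{In this
section $e=e_\theta^{\lm_0}$ and $f=f_\theta^{\lm_0}$, and weights refer to
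$\theta^\vee$.} They lie between $-2$ and $2$, and
$\cL_{[\pm2]}=\cL_{\pm\theta}$.

\subsection{The Jordan algebra of the highest root}

For $x,x'\in\cL_{\pm\theta}$ and $y\in\cL_{\mp\theta}$, put
$\{x,y,x'\}=[[x,y],x']$ and $P_xy=\frac12\{x,y,x\}=-\frac12(\ad x)^2y$. The
next lemma is standard when $p\ne3$.

\begin{lemma}
\label{lem:pair}
$(\cL_\theta,\cL_{-\theta})$ is a Jordan pair with quadratic operators $P_x$.
\end{lemma}

\begin{proof}
The following argument is valid after any extension of scalars. Let
$x\in\cL_{\pm\theta}$ and $y,v\in\cL_{\mp\theta}$. Writing $x$ as a sum of
homogeneous elements, we see that $g=1+\ad x+\frac12(\ad x)^2$ is a product of
root automorphisms. We have $gy=y+[x,y]-P_xy$. The component of $[gy,gv]=0$ in
$\cL_{\pm\theta}$ gives $\{x,y,P_xv\}=\{x,v,P_xy\}$. Applying the derivation
$\ad[x,y]$ to $P_xv$ gives $\{x,y,P_xv\}=2\{x,v,P_xy\}-P_x\{y,x,v\}$. Hence
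$\{x,y,P_xv\}=P_x\{y,x,v\}$. Applying the same derivation to $[x,y]$ gives
$[P_xy,y]=[x,P_yx]$. Finally, the component of
$(\ad gy)^2v=g(\ad y)^2g^{-1}v$ in $\cL_{\pm\theta}$ gives
$P_{P_xy}=P_xP_yP_x$. These imply the three axioms of \cite[1.2]{Lo}.
\end{proof}

By \cite[1.9--1.11]{Lo}, $\cJ=\cL_\theta$ is a Jordan algebra with product
$a\cdot b=\frac12[[a,f],b]$, unit $e$ and quadratic operators $U_a=P_aP_f$,
and our pair is isomorphic to $(\cJ,\cJ)$. Writing $l_a$ for multiplication by
$a$, we thus have
\begin{equation}
\label{eq:V}
\ad[a,P_fb]|_\cJ=2(l_{a\cdot b}+[l_a,l_b]).
\end{equation}
Grade $\cJ$ by $\cJ^\mu=\cL_\theta^{\lm_0+\mu}$. By Lemma \ref{lem:small},
each nonzero homogeneous element is invertible, so $\cJ$ is a \emph{Jordan
torus}. Its support contains $12\Lm$. Its centre $Z$ is graded, the support of
$Z$ is a group, and $l_z$ is bijective for nonzero homogeneous $z\in Z$. (For
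descriptions of the centroid by coordinates in characteristic $0$, see
\cite{BN}.)

\begin{proposition}
\label{prop:centre}
The support of $Z$ is $\Gm$.
\end{proposition}

\begin{proof}
Clearly $Ce\subseteq Z$. Conversely, let $z\in Z$ be nonzero and homogeneous.
We will extend $l_z$ to an element of $C$.

Let $d\in\cL_0$, $a=\frac12[d,e]$ and $d'=d-[a,f]$. Then $[d',e]=0$, so
$[e,[d',f]]=0$, and hence $[d',f]=0$. Thus $\ad d'$ is a derivation of $\cJ$,
and $\ad d=2l_a+\ad d'$ on $\cJ$. Derivations preserve $Z$, so
\begin{equation}
\label{eq:symbol}
[\ad d|_\cJ,l_z]\in l_Z.
\end{equation}

We claim that this commutator is zero. We may take $d=[e_\al^\lm,f_\al^\mu]$
with $\al>0$, and by \eqref{eq:V} we may assume that $\al\ne\theta$. On $\cJ$
we have
\[A:=\ad d=\ad e_\al^\lm\,\ad f_\al^\mu,\qquad
B:=\ad[e_\al^\mu,f_\al^\lm]=\ad e_\al^\mu\,\ad f_\al^\lm.\]
Write $[A,l_z]=l_{z_1}$ and $[B,l_z]=l_{z_2}$ as in \eqref{eq:symbol}, and
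suppose that $z_1\ne0$. Then $r=\pair\theta\al$ is nonzero, since otherwise
$A=0$. Also $\lm-\mu=\deg z_1-\deg z$ lies in the support of $Z$. So, for any
nonzero homogeneous $v\in\cJ$, there is a nonzero $w\in\cJ$ of degree
$\deg v+\lm-\mu$. We have
\[[e_\al^\mu,[f_\al^\mu,v]]=rv,\qquad[e_\al^\lm,[f_\al^\lm,w]]=rw.\]
Thus $[f_\al^\mu,v]$ and $[f_\al^\lm,w]$ are nonzero elements of the same
homogeneous space of $\cL_{\theta-\al}$, and we can scale $w$ to make them
equal. Then $Av=rw$ and $Bw=rv$, so $BA=r^2$. Taking the commutator with $l_z$
gives $Bl_{z_1}+l_{z_2}A=0$, and doing so again gives $2l_{z_2}l_{z_1}=0$. As
$l_{z_1}$ is bijective, we get $z_2=0$ and then $B=0$. This contradiction
proves the claim.

Consider now the graph of $l_z$ inside the $\cL$-module $\cL\oplus\cL$. It is
stable under $\cL_0$ and killed by $\cL_\al$ for $\al>0$. By the
Poincar\'e--Birkhoff--Witt theorem, it is the whole $\theta$-component of the
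submodule $M$ that it generates. The module $M$ is graded once the grading of
the second summand is shifted by $\deg z$. So, by Lemma \ref{lem:simple}, $M$
meets $0\oplus\cL$ trivially and projects onto the first summand. Hence $M$ is
the graph of an element of $C$ of degree $\deg z$.
\end{proof}

\subsection{Commutation factors}

In this subsection $\De$ is not of type A$_1$, so that $\cN=\cL_{[1]}$ is
nonzero. For $a\in\cJ$, let $\rho(a)=\ad a\,\ad f|_\cN$. Then $\rho(e)=1$.
Since $a\cdot a=-\frac12[a,[a,f]]$ and
$(\ad a)^2\cL_{[-1]}=(\ad f)\cL_{[-1]}=0$, we have $\rho(a\cdot a)=\rho(a)^2$.
If $a$ is nonzero and homogeneous, then $\rho(a)$ is bijective by Lemma
\ref{lem:small}, and it has degree $(0,\deg a)$. So $\rho$ is an injective
Jordan homomorphism from $\cJ$ to $\End(\cN)$.

\begin{lemma}
\label{lem:comm}
Let $x,y\in\cJ$ be nonzero and homogeneous. Put $X=\rho(x)$, $Y=\rho(y)$ and
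$K=(YX)^{-1}XY$.
\begin{itemize}
\item[(i)] $K$ is diagonalizable, and its eigenvalues lie in
$\{\tau,\tau^{-1}\}$ for some $\tau\in k^\times$.
\item[(ii)] $K$ extends to an automorphism $\kappa$ of $\cL$ that preserves
every homogeneous space, fixes $e$ and $f$, is trivial on $\cL_\beta$ for
$\beta\in\Dec$ orthogonal to $\theta$, and acts as $\pm1$ on each $\cJ^\mu$.
\item[(iii)] If $\tau^m=1$, then $X^{2m}$ commutes with $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): $K$ has degree $(0,0)$, so it is diagonalizable. Let $\Sigma$ be its set
of eigenvalues and let $R=YX$. The operators
\[RKR=\rho(U_xy^2),\qquad R^2K=\rho(U_yx^2),\qquad
(R(K+1))^2=4\rho((x\cdot y)^2)\]
are images of elements of one homogeneous space of $\cJ$, and the first two
are bijective. Hence $KR=aRK$ and $(aK+1)(K+1)=bK$ for some $a\in k^\times$
and $b\in k$. So $a\Sigma=\Sigma$ and $|\Sigma|\le2$. If $a\ne1$, then $a=-1$
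and $\Sigma=\{s,-s\}$, and the quadratic equation gives $s^2=1$. Then $K+1$ is
neither zero nor bijective. This is impossible, since
$R(K+1)=2\rho(x\cdot y)$. Thus $a=1$, which proves (i) and also shows that
$U_xy^2=U_yx^2$.

(ii): Let $g_x=\omega_x\omega_e^{-1}$. By Lemma \ref{lem:weyl}, $g_x$ maps
$\cL_\beta^\mu$ onto $\cL_\beta^{\mu+\pair\beta\theta\deg x}$, is trivial on
$\cL_\beta$ for $\beta\in\Dec$ orthogonal to $\theta$, equals $X$ on $\cN$,
and equals $P_xP_e^{-1}=U_x$ on $\cJ$. Put $\kappa=(g_yg_x)^{-1}g_xg_y$. It
fixes $e$ because $U_xy^2=U_yx^2$. It fixes $h_\theta$, and hence also $f$.
If $\kappa v=\chi v$ with $0\ne v\in\cJ^\mu$, then
$K\rho(v)=\chi\rho(v)K$. So $\chi\Sigma=\Sigma$ and $\chi=\pm1$.

(iii): By the last step, $K$ commutes with $X$ and $Y$ up to sign. Hence
$X^mY=\pm YX^mK^m$.
\end{proof}

If $\rho(z)$ commutes with $\rho(\cJ)$, then $\rho(z\cdot a)=\rho(z)\rho(a)$
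for all $a$, and so $z\in Z$. Therefore Proposition \ref{prop:centre} gives
\begin{equation}
\label{eq:bound}
24m\Lm\subseteq\Gm\quad\text{if $\tau^m=1$ for all pairs $x,y$.}
\end{equation}

\begin{proposition}
\label{prop:notA}
If $\De$ is not of type \emph{A}, then $192\Lm\subseteq\Gm$.
\end{proposition}

\begin{proof}
We show that $\tau^8=1$ for all $x,y$. Suppose first that $\De$ is reduced,
and let $\chi(\beta)$ be the scalar by which $\kappa$ acts on $\cL_\beta^0$.
By \eqref{eq:onto} and induction on height, $\chi$ agrees on positive roots
with a character of $Q$. Since $\De$ is not of type A, exactly one simple root
$\al$ is not orthogonal to $\theta$. We have $\pair\al\theta=1$, so $\al$ has
coefficient $2$ in $\theta$. Thus $\chi(\al)^2=\chi(\theta)=1$. But
$\chi(\al)$ is an eigenvalue of $K$, so $\tau^2=1$.

If $\De$ is not reduced, let $u=e_{\theta/2}^0\in\cN$, so that
$\kappa u=\tau^{\pm1}u$. By Lemma \ref{lem:weyl}, $E_u^{(4)}f=\omega_uf$ is a
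nonzero homogeneous element of $\cJ$. By \eqref{eq:conj}, $\kappa$ multiplies
it by $\tau^{\pm4}$. Hence $\tau^4=\pm1$.
\end{proof}

\subsection{Type A}

Recall that the \emph{quantum torus} $k_\bq$ is generated by units
$x_1,\dots,x_n$ subject to $x_ix_j=q_{ij}x_jx_i$, where $q_{ii}=1=q_{ij}q_{ji}$.
We write $\spl_{\ell+1}(k_\bq)$ for the Lie algebra generated by the
off-diagonal matrices over $k_\bq$. It is perfect, so its quotient
$\psl_{\ell+1}(k_\bq)$ by its centre is centreless.

\begin{proposition}
\label{prop:A}
Let $\De$ have type \emph{A}$_\ell$ with $\ell\ge2$, and write $\cL_{ij}$ for
$\cL_{\ep_i-\ep_j}$. There are a unital alternative $\Lm$-graded $C$-algebra
$\cA$ without zero divisors and graded $C$-linear bijections
$x_{ij}:\cA\to\cL_{ij}$ such that
\begin{equation}
\label{eq:st}
[x_{ij}(a),x_{jm}(b)]=x_{im}(ab)\quad\text{for distinct }i,j,m.
\end{equation}
If $\cA$ is associative, then $\cA$ is a quantum torus and $\cL$ is
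bi-isomorphic to $\psl_{\ell+1}(\cA)$. Otherwise $48\Lm\subseteq\Gm$.
\end{proposition}

\begin{proof}
Let $e_{1j}=e_{\ep_1-\ep_j}^0$ and $e_{j1}=f_{\ep_1-\ep_j}^0$, and put
$e_{ij}=[e_{i1},e_{1j}]$ for distinct $i,j>1$. The Jacobi identity and (LT2)
give $[e_{ij},e_{jm}]=e_{im}$ for distinct $i,j,m$.

Let $\tilde W$ be the group of automorphisms generated by
$T_0=\Hom(Q,k^\times)$ and the $\omega_\al=\omega_{e_\al^0}$. The map
$\omega_\al^2$ acts as $(-1)^{\pair\beta\al}$ on $\cL_\beta$ for
$\beta\ne0,\pm\al$. These spaces generate $\cL$, so $\omega_\al^2\in T_0$.
Rescaling $e_\beta^0$ only conjugates $\omega_\beta$ by an element of $T_0$,
so $\omega_\al\omega_\beta\omega_\al^{-1}\in\omega_{w_\al\beta}T_0$. These are
defining relations for $W$ \cite[Thm.~2.4.3]{Ca}, and hence
$\tilde W/T_0\simeq W$. The stabilizer of $\al$ in $W$ is generated by the
$w_\beta$ with $\beta$ orthogonal to $\al$, and these $\omega_\beta$ are
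trivial on $\cL_\al$. So an element of $\tilde W$ that stabilizes $\cL_\al$
acts on it as a scalar.

Put $\cA=\cL_{12}$ and $1=e_{12}$. There is thus a unique map
$x_{ij}:\cA\to\cL_{ij}$ that sends $1$ to $e_{ij}$ and is a scalar multiple of
the restriction of an element of $\tilde W$. Define $ab$ by \eqref{eq:st} for
$(i,j,m)=(1,2,3)$. Applying $\tilde W$ gives \eqref{eq:st} in general up to a
constant, and taking $a=b=1$ shows that the constant is $1$. The element $1$
is a unit, since $\ad e_{23}$ on $\cL_{12}$ and $\ad e_{12}$ on $\cL_{23}$ are
restrictions of elements of $\tilde W$. By Lemma \ref{lem:small}, products of
nonzero homogeneous elements are nonzero. So $\cA$ has support $\Lm$, and it
has no zero divisors because $\Lm$ can be ordered.

Let $m=\ell+1$. By \eqref{eq:st}, $\rho(x_{1m}(a))$ maps $x_{12}(b)$ to
$x_{12}(ab)$ and $x_{2m}(b)$ to $x_{2m}(ba)$. Since $\rho$ preserves squares,
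$x_{1m}$ is an isomorphism of $\cA^+$ onto $\cJ$, and $a(ab)=a^2b$ and
$(ba)a=ba^2$. Thus $\cA$ is alternative.

If $\cA$ is not associative, it embeds in an octonion algebra over the
fraction field of its centre \cite{BK}. For nonzero homogeneous $a,b$ we have
$ab=s\,ba$ with $s\in k$, and taking norms gives $s^2=1$. As $s$ is the
eigenvalue of the corresponding operator $K$ on $e_{12}$, we can apply
\eqref{eq:bound} with exponent $2$.

If $\cA$ is associative, it is a quantum torus. Let $M$ be the subalgebra of
$\cL\oplus\psl_{\ell+1}(\cA)$ generated by the pairs
$y_{ij}(a)=(x_{ij}(a),a\mathrm E_{ij})$, where the $\mathrm E_{ij}$ are matrix
units. These pairs satisfy \eqref{eq:st}. By the Jacobi identity,
$[y_{ij}(\cA),y_{ji}(\cA)]$ normalizes $y_{rs}(\cA)$ if $\{r,s\}\ne\{i,j\}$,
and then also if $\{r,s\}=\{i,j\}$ by \eqref{eq:st}. So the
$(\ep_r-\ep_s)$-component of $M$ is $y_{rs}(\cA)$. Both projections of $M$ are
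surjective, and the kernel of each is an ideal of $Q$-degree $0$ in the other
summand. Such an ideal is central and hence zero. So $M$ is the graph of a
bi-isomorphism.
\end{proof}

\subsection{The fgc theorem}

For type A$_1$ we use Yoshii's classification \cite[Thm.~7.1]{Y1}. Over a
field of characteristic $\ne2$, a Jordan torus is, up to an automorphism of
$\Lm$, one of the following: an algebra $k_\bq^+$; the hermitian part of a
quantum torus $k'_\bq$ over a quadratic extension $k'$ for a graded involution
of the second kind; the hermitian part of a quantum torus with all
$q_{ij}=\pm1$; a Clifford torus; or an Albert torus. The second of these
becomes $(k'_\bq)^+$ over $k'$. In each of the last three, the support of the
centre contains $2\Lm$ or $3\Lm$.

\begin{theorem}
\label{thm:fgc}
Let $\cL$ be a centreless Lie torus of type $\De$ over $k$, and assume
\emph{(H)}. Then at least one of the following holds.
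\begin{itemize}
\item[(a)] $192\Lm\subseteq\Gm$, and so $\cL$ is fgc.
\item[(b)] $\De$ has type \emph{A}$_\ell$, and $\cL\ot k'$ is bi-isomorphic to
$\psl_{\ell+1}(k'_\bq)$, where $[k':k]\le2$, and $k'=k$ if $\ell\ge2$.
\end{itemize}
In case \emph{(b)}, $\Gm$ is the support of the centre of $k'_\bq$, so $\cL$
is fgc if and only if every $q_{ij}$ is a root of unity.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:notA} and \ref{prop:A}, we need to prove the
dichotomy only in type A$_1$. Then $\cL$ is centreless and generated by
$\cL_{\pm\theta}$, so it is the Tits--Kantor--Koecher algebra of $\cJ$. For
the same reason $\psl_2(k'_\bq)$ is that of $(k'_\bq)^+$. So the first two of
Yoshii's families give (b), and the others give (a) by Proposition
\ref{prop:centre}.

In case (b) we have $\cJ\ot k'\simeq(k'_\bq)^+$. If a monomial $z$ is central
in this Jordan algebra, then $[[z,b],b]=0$ for each monomial $b$. Writing
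$zb=s\,bz$, we get $(s-1)^2=0$. So the Jordan and associative centres agree,
and Proposition \ref{prop:centre} and Corollary \ref{cor:index} finish the
proof.
\end{proof}

\section{Multiloop realization}
\label{sec:real}

\emph{In this section $p\ne2$.}

\subsection{The construction of multiloop Lie tori}

Let $G$ be an absolutely simple algebraic group of adjoint type over $k$, and
put $\fs(G)=[\Lie(G),\Lie(G)]$. We need the following facts \cite{St,Hi}.
Unless $p=3$ and $G$ has type G$_2$, the algebra $\fs(G)$ is central simple,
over $\bar k$ it is the only simple $G$-submodule of $\Lie(G)$, and $G$ acts
trivially on $\Lie(G)/\fs(G)$. In the exceptional case, the only simple
submodule has dimension $7$. Outside that case, $\fs(G)\ot\bar k$ has a
nondegenerate invariant symmetric bilinear form preserved by $\Aut(G)$. It is
induced by the invariant form on the simply connected Chevalley algebra over
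$\bbZ$ for which opposite long root vectors pair to~$1$.

If a diagonalizable group scheme $D$ acts on $G$, then the fixed point scheme
$G^D$ is smooth with Lie algebra $\Lie(G)^D$, and its identity component is
reductive \cite[A.8.10, A.8.12]{CGP}.

As in \cite{ABFP2}, for a reduced irreducible root system $\Phi$ we let
$\Phi_{\mathrm{en}}$ be the system of type BC$_\ell$ containing $\Phi$ if
$\Phi$ has type B$_\ell$ with $\ell\ge1$, and $\Phi_{\mathrm{en}}=\Phi$
otherwise.

\begin{construction}
\label{con:LT}
Let $G$ be as above, and not of type G$_2$ if $p=3$. Let $\fs=\fs(G)$. Let
$m_1,\dots,m_n$ be positive integers \emph{that are nonzero in $k$}, let
$\bmu_\boldm=\prod\bmu_{m_i}$, and let $\sg:\bmu_\boldm\to\Aut(G)$ be a
homomorphism over $k$. If $k$ contains primitive $m_i$th roots of unity, then
$\sg$ amounts to a sequence of commuting automorphisms with $\sg_i^{m_i}=1$.
In any case $\sg$ grades $\fs$ by $\bLm=\bigoplus\bbZ/(m_i)$. Let $H$ be the
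identity component of the fixed point group of $\sg$. We impose the following
conditions.
\begin{itemize}
\item[(A1)] $H$ is split semisimple, with a split maximal torus $T$ and an
irreducible root system $\Phi$.
\item[(A2)] In each $\fs^\blm$, the nonzero weights of $T$ lie in
$\Phi_{\mathrm{en}}$ and have multiplicity~$1$.
\item[(A3)] $\bmu_\boldm$ acts faithfully on $\fs$.
\end{itemize}
Let $\De$ be the set of weights of $T$ in $\fs$. The \emph{multiloop Lie
torus} determined by these data is the graded algebra
\[\LT(G,\sg,T)=\bigoplus_{\al\in\De,\ \lm\in\bbZ^n}\fs_\al^\blm\ot z^\lm
\ \subseteq\ \fs\ot k[z_1^{\pm1},\dots,z_n^{\pm1}].\]
\end{construction}

\begin{remark}
If $k=\bar k$ and $p=0$, then $\Lie(H)$ is the fixed point algebra of $\sg$,
and by \cite[Lemma 3.2.4]{ABFP2} we recover the multiloop Lie tori of that
paper. There (A2) requires $\fs^\blm$ to be the direct sum of a trivial module
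and at most one irreducible module. That form cannot be kept in characteristic
$p$, since $\psl_p(k_\bq)$ has homogeneous spaces isomorphic to
$\operatorname{gl}_p(k)$ whenever $k_\bq$ is not commutative.
\end{remark}

\begin{proposition}
\label{prop:LT}
$\LT(G,\sg,T)$ is an fgc centreless Lie torus of type $\De$.
\end{proposition}

\begin{proof}
The nonzero weight spaces of $\Lie(H)$ lie in $\fs^{\bar0}$, and $\De$ is
stable under the Weyl group of $H$. So $\De$ is $\Phi$ or
$\Phi_{\mathrm{en}}$, and (LT1) and the first part of (LT2) hold. Condition
(A3) gives (LT4). By Theorem \ref{thm:loop} the algebra is fgc and
graded-simple, so it is centreless and satisfies (LT3).

To check the rest of (LT2) we may assume that $k=\bar k$. The invariant form
pairs $\fs_\al^\blm$ nondegenerately with $\fs_{-\al}^{-\blm}$. In particular
it is nondegenerate on $\fh=\fs_0^{\bar0}\subseteq\Lie(T)$. Let $t_\al\in\fh$
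represent the restriction to $\fh$ of the differential of $\al$. Invariance
gives $[x,y]=(x,y)t_\al$ for $x\in\fs_\al^\blm$ and $y\in\fs_{-\al}^{-\blm}$.
Taking $\blm=0$ and $0\ne\al\in\Phi$, we see that $t_\al$ is a nonzero
multiple of the coroot of $\al$ in $\Lie(H)$, which acts on $\fs_\beta$ as
$\pair\beta\al$. Also $t_{2\al}=2t_\al$. Together with (A2), this proves
(LT2).
\end{proof}

\subsection{The realization theorem}

\begin{theorem}[Realization Theorem]
\label{thm:realization}
Let $k$ be any field of characteristic $\ne2$, and let $\cL$ be a centreless
Lie torus over $k$ of type $\De$ and nullity $n\ge1$. If $k$ has
characteristic $3$, assume that $\De$ is not of type \emph{G}$_2$ or
\emph{BC}$_1$. Then the following are equivalent:
\begin{itemize}
\item[(a)] $\cL$ is fgc.
\item[(b)] $\Lm/\Gm$ is finite, and its order is nonzero in $k$.
\item[(c)] $\cL$ is bi-isomorphic to a multiloop Lie torus $\LT(G,\sg,T)$.
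\end{itemize}
\end{theorem}

\begin{proof}
Each of (b) and (c) implies (a), by Corollary \ref{cor:index} and Proposition
\ref{prop:LT}. Assume (a), so that $\bLm=\Lm/\Gm$ is finite. By Theorem
\ref{thm:loop}, $\cL$ is the loop algebra of the finite dimensional central
simple $Q\times\bLm$-graded algebra $\fs=\cL/\fm\cL$. Let
$T=\Hom(Q,\bbG_m)$ and $D=\Hom(\bLm,\bbG_m)$. These diagonalizable group
schemes act faithfully on $\fs$ through the grading. We do not yet know that
$D$ is smooth.

\emph{The group $G$.} The automorphisms $E_e(t)$, for $e=e_\al^\lm$, commute
with $C$. So they define homomorphisms $\bbG_a\to\Aut(\fs)$. Let $G$ be the
smooth connected $k$-group generated by their images and $T$ \cite[2.2]{Bo}.
Its Lie algebra contains each $\ad e$, and hence $\ad\fs$. So $\fs$ is a
faithful absolutely simple $G$-module, and $G$ is reductive. The
scheme-theoretic centre of $G$ acts on $\fs$ by a character, which is trivial
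since $[\fs,\fs]\ne0$. Thus $G$ is adjoint. Over $\bar k$, the faithful simple
module $\ad\fs$ embeds in the Lie algebra of one simple factor of $G$. So $G$
is absolutely simple.

Suppose that $p=3$ and $G$ has type G$_2$. Then $\dim\fs=7$, so $\De$ has type
A$_1$ or A$_2$. In type A$_1$, Lemma \ref{lem:small} gives
$\dim\fs_0\ge\dim\fs_\theta$, so $\dim\fs_\theta\le2$. Then $\cJ$ is spanned
over $C$ by its unit and one other element, so it is associative. Proposition
\ref{prop:centre} gives $\Gm=\Lm$ and $\dim\fs=3$, a contradiction. In type
A$_2$, each $\fs_\al$ with $\al\ne0$ has dimension $1$, so $\Gm=\Lm$. Then
$\cA=k[\Lm]$ in Proposition \ref{prop:A}, and (b) and (c) hold with the group
$\PGL_3$ and trivial $\sg$. We may therefore exclude this case, and then
$\ad\fs=\fs(G)$.

\emph{The homomorphism $\sg$.} A point $d$ of $D$, with values in any
commutative $k$-algebra, centralizes $T$ and conjugates $E_e(t)$ to
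$E_e(d(\blm)t)$. Some finite product of copies of $T$ and $\bbG_a$ maps onto
$G$ by multiplication, and this map remains schematically dominant after base
change. So $D$ normalizes $G$, and we obtain $\sg:D\to\Aut(G)$, which induces
the given grading on $\fs$. Let $H$ be the identity component of $G^D$. It is
reductive and contains $T$. By \eqref{eq:twoalpha}, the nonzero weights of $T$
in $\Lie(H)$ are the indivisible roots of $\De$.

\emph{The torus $T$ is maximal in $H$.} Let $\nu$ be a cocharacter of $H$ over
$\bar k$ that commutes with $T$. It defines a $\bbZ$-grading of $\fs\ot\bar k$
for which the image of each $e=e_\al^\lm$ is homogeneous, say of degree $r$.
Take $\beta=-\al$ if $\al$ is not critical, and otherwise take a root
$\beta\notin\bbZ\al$ with $\pair\beta\al=-2$. By Lemma \ref{lem:small},
$(\ad e)^2:\fs_\beta\to\fs_{\beta+2\al}$ is bijective. So $2r$ is the
difference between the largest degrees in these two spaces. Hence $r=r(\al)$
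does not depend on $\lm$. Also $r(-\al)=-r(\al)$, because $[h_\al,e]=2e$.
After multiplying $\nu$ by a cocharacter of $T$, we may assume that $r$
vanishes on the simple roots. By \eqref{eq:onto} it then vanishes on $\Dec$,
and $\nu$ is trivial by (LT3). So $T$ is maximal. The roots of $H$ are thus
the indivisible roots of $\De$. They generate the character group $Q$ of $T$,
so $H$ is split, simple and \emph{adjoint}.

\emph{The group $D$ is \'etale.} The map $\sg$ sends the identity component
$D^0$ into $\Aut(G)^0=G$. Since $D$ is commutative, the image lies in $H$, and
since $D$ acts trivially on $H$, it lies in the scheme-theoretic centre of
$H$. This centre is trivial. So $D^0$ acts trivially on $G$, hence on $\fs$,
and $D^0=1$. This proves (b).

Finally, choose a basis of $\Lm$ for which $\Gm=\bigoplus m_i\bbZ$. Then
$D=\bmu_\boldm$, and each $m_i$ is nonzero in $k$. We have shown that (A1) and
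(A3) hold, and (A2) follows from (LT1) and (LT2). As $\cL$ is the loop algebra
of $\fs$, it is bi-isomorphic to $\LT(G,\sg,T)$.
\end{proof}

Combining this with Theorem \ref{thm:fgc}, we can dispense with the fgc
hypothesis.

\begin{corollary}
Assume \emph{(H)}. A centreless Lie torus over $k$ is either bi-isomorphic to
a multiloop Lie torus, or is as in Theorem \ref{thm:fgc}\emph{(b)} with some
$q_{ij}$ of infinite order, and not both.
\end{corollary}

\section{Comparison with characteristic $0$}
\label{sec:lift}

\emph{In this section $k$ is algebraically closed and $p\ge5$.} Let $\cO$ be
the ring of Witt vectors of $k$, and let $\Omega$ be an algebraic closure of
its fraction field. We identify the roots of unity of order prime to $p$ in
$k$, $\cO$ and $\Omega$.

\subsection{Lifting automorphisms}

The next lemma is a form of Larsen's correspondence \cite{La}. We include a
proof, since we need it for a disconnected group.

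\begin{lemma}
\label{lem:lift}
Let $G$ be a split adjoint simple group over $\cO$, let $A=\Aut(G)$, and let
$D$ be a finite abelian group of order prime to $p$. The maps from
$\Hom(D,A(\cO))$ to the sets of conjugacy classes in $\Hom(D,A(k))$ and in
$\Hom(D,A(\Omega))$ are surjective and have the same fibres.
\end{lemma}

\begin{proof}
The group $A$ is smooth and $H^i(D,\Lie(G_k))=0$ for $i=1,2$. By successive
approximation, every homomorphism over $k$ lifts to $\cO$, and homomorphisms
with conjugate reductions are conjugate over $\cO$.

A finite abelian subgroup of $A(\Omega)$ normalizes a maximal torus of
$G_\Omega$ \cite[Thm.~7.6]{BoM}. We may assume that this torus comes from a
split torus $S$ over $\cO$. Let $N$ be the normalizer of $S$ in $A$. Then
$N(\Omega)/S(\cO)$ is the semidirect product of $S(\Omega)/S(\cO)$ and
$N(\cO)/S(\cO)$. The first factor is uniquely $|D|$-divisible, so its first
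cohomology vanishes. Hence the subgroup is conjugate into $N(\cO)$.

Finally, let $\sg,\sg'\in\Hom(D,A(\cO))$ be conjugate over $\Omega$. After
conjugating $\sg'$ by a diagram automorphism, we may assume that they are
conjugate under $G(\Omega)$. Then each $G$-invariant function on the affine
$\cO$-scheme $\Hom(D,A)$ has the same value at $\sg$ and $\sg'$. By Seshadri's
theorem \cite[Thm.~3]{Se}, invariant functions separate geometric points whose
orbit closures are disjoint. So the closures of the $G(k)$-orbits of the two
reductions meet. All orbits are open, because $H^1(D,\Lie(G_k))=0$, and hence
they are closed. So the reductions are conjugate.
\end{proof}

\subsection{Lifting Lie tori}

\begin{theorem}
\label{thm:lift}
Lifting $\sg$ gives a bijection from the set of bi-isomorphism classes of fgc
centreless Lie tori of nullity $n$ over $k$ onto the set of such classes over
$\Omega$ for which $|\Lm/\Gm|$ is prime to $p$. It preserves $\De$, $\Gm$, the
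sets $\Lm_\al$ for $\al\in\Dec$, and the type of $G$. The fgc Lie tori over
$\Omega$ that are omitted are the algebras $\psl_{\ell+1}(\Omega_\bq)$ for
which the $q_{ij}$ generate a finite group of order divisible by $p$.
\end{theorem}

\begin{proof}
Let $F$ be $k$ or $\Omega$. Consider triples $(\Gm,G,\sg)$, where $\Gm$ has
finite index prime to $p$ in $\Lm=\bbZ^n$, $G$ is adjoint simple over $F$, and
$\sg:\Hom(\Lm/\Gm,F^\times)\to\Aut(G)$ satisfies (A1)--(A3). Each triple gives
a multiloop Lie torus. Up to bi-isomorphism it does not depend on $T$, since
the maximal tori of $H$ are conjugate. By Theorem \ref{thm:realization}, all
the Lie tori in question arise in this way.

Two triples give bi-isomorphic Lie tori if and only if they are related by
$\GL_n(\bbZ)$ and an isomorphism of the groups $G$ (compare
\cite[Thm.~4.1.1]{ABFP2}). Indeed, after applying an element of $\GL_n(\bbZ)$,
a bi-isomorphism preserves the $\Lm$-grading. It then acts on the centroid
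$F[\Gm]$ by a character of $\Gm$. This character extends to $\Lm$, so we can
rescale the homogeneous spaces to make the map $F[\Gm]$-linear. It now induces
a graded isomorphism $\fs(G)\to\fs(G')$. This comes from an isomorphism of the
groups, because $G$ is the identity component of $\Aut(\fs(G))$ \cite{St}. The
converse is clear.

By Lemma \ref{lem:lift}, it remains to compare the two fibres of a
homomorphism $\sg$ defined over $\cO$. Its fixed point scheme is smooth, so a
maximal torus of the special fibre lifts to a split torus $T$ over $\cO$
\cite[XI, 5.8]{SGA3}. The simultaneous weight spaces of $T$ and $\sg$ in
$\Lie(G)$ are free $\cO$-modules, so their ranks are the same over $k$ and
$\Omega$. In particular the trivial weight has multiplicity $\dim T$, and $T$
is also maximal in the generic fibre. Conditions (A1)--(A3), the system $\De$
and the sets $\Lm_\al$ can all be read off from these multiplicities. This
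gives the bijection. The last assertion follows from Theorem \ref{thm:fgc}.
\end{proof}

\section{The excluded cases}
\label{sec:ex}

Suppose that a multiloop algebra, based on any algebra at all, has periods
$m_i$ prime to $p$. Then the function $\lm\mapsto\dim\cL^\lm$ is invariant
under translation by $m\Lm$ for some $m$ prime to $p$. Each example below is
an fgc centreless Lie torus without this property. So it is not bi-isomorphic
to any such multiloop algebra.

\subsection{Characteristic $3$}

\begin{example}[Type BC$_1$]
Let $p=3$ and $\cL=\psl_3(k)$, a simple Lie algebra of dimension $7$. The
matrices $\mathrm E_{11}-\mathrm E_{22}$ and $\mathrm E_{22}-\mathrm E_{33}$
have the same image $h$ in $\cL$. Let $\De=\{0,\pm\al,\pm2\al\}$ and
$\Lm=\bbZ$. Give $\mathrm E_{12}$, $\mathrm E_{23}$ and $\mathrm E_{13}$ the
degrees $(\al,0)$, $(\al,1)$ and $(2\al,1)$, give their transposes the
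opposite degrees, and give $h$ degree $0$. Then $h$ acts on $\cL_\beta$ as
$\pair\beta\al$, and
\[[\mathrm E_{12},\mathrm E_{21}]=[\mathrm E_{23},\mathrm E_{32}]=h,\qquad
[\mathrm E_{13},\mathrm E_{31}]=2h=\tfrac12h.\]
So $\cL$ is a Lie torus of type BC$_1$ and nullity $1$, although it is finite
dimensional.
\end{example}

\begin{example}[Type G$_2$]
Let $p=3$, and let $\fg$ be the Chevalley algebra of type G$_2$. It is
centreless, and the short root vectors generate an ideal $\fn$ of dimension
$7$. Then
\[\cL=\fg\ot k[z^{\pm3}]+\fn\ot k[z^{\pm1}]\]
is a centreless Lie torus of type G$_2$ and nullity $1$, and it is finitely
generated over $k[z^{\pm3}]$. The dimension of $\cL^j$ is $14$ if $3$ divides
$j$, and $7$ otherwise.
\end{example}

\subsection{Characteristic $2$}

The last construction also works for F$_4$ when $p=2$, with $z^{\pm2}$ in
place of $z^{\pm3}$. Our final example shows that assuming graded-simplicity
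does not restore the theorem.

\begin{example}[Type A$_1$]
Let $p=2$ and $\Lm=\bbZ^2$. On
$k[z_1^{\pm1},z_2^{\pm1},\xi,\eta]/(\xi^2,\eta^2)$, the commuting derivations
$\partial_\xi$, $\partial_\eta$ and $d_i=z_i\partial_{z_i}$ define the Poisson
bracket
\[[a,b]=\partial_\xi a\,\partial_\eta b-\partial_\eta a\,\partial_\xi b
+d_1a\,d_2b-d_2a\,d_1b.\]
Give $\xi z^\lm$ the degree $(\al,\lm)$ and $\eta z^\lm$ the degree
$(-\al,\lm)$. Since
\[[\xi z^\lm,\eta z^\mu]=(1+\det(\lm,\mu)\xi\eta)z^{\lm+\mu},\]
the Lie algebra generated by these elements is spanned by them, all $z^\nu$,
and the $\xi\eta z^\nu$ with $\nu\notin2\Lm$. Let $\cL$ be its quotient by the
span of the central elements $z^\nu$, $\nu\in2\Lm$. For $a,b\in k$ we have
\[[(a+b\xi\eta)z^\nu,\xi z^\mu]=(a\det(\nu,\mu)+b)\,\xi z^{\nu+\mu},\]
and likewise with $\eta z^\mu$ in place of $\xi z^\mu$. These formulas show
that $\cL$ is graded-simple, and hence centreless. In $\cL$ we have
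$[\xi z^\lm,\eta z^{-\lm}]=0$, which is what (LT2) requires in type A$_1$ when
$p=2$. So $\cL$ is a Lie torus, and it is finitely generated over $k[2\Lm]$.
The dimension of $\cL^\nu$ is $2$ if $\nu\in2\Lm$, and $4$ otherwise.
\end{example}

\begin{thebibliography}{ABFP2}

\bibitem[A]{A} B.~Allison, \emph{Some isomorphism invariants for Lie tori},
J. Lie Theory \textbf{22} (2012), 163--204.

\bibitem[ABFP1]{ABFP1} B.~Allison, S.~Berman, J.~Faulkner and A.~Pianzola,
\emph{Realization of graded-simple algebras as loop algebras}, Forum Math.
\textbf{20} (2008), 395--432.

\bibitem[ABFP2]{ABFP2} B.~Allison, S.~Berman, J.~Faulkner and A.~Pianzola,
\emph{Multiloop realization of extended affine Lie algebras and Lie tori},
Trans. Amer. Math. Soc. \textbf{361} (2009), 4807--4842; arXiv:0709.0975.

\bibitem[AFY]{AFY} B.~Allison, J.~Faulkner and Y.~Yoshii, \emph{Structurable
tori}, Comm. Algebra \textbf{36} (2008), 2265--2332.

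\bibitem[BN]{BN} G.~Benkart and E.~Neher, \emph{The centroid of extended
affine and root graded Lie algebras}, J. Pure Appl. Algebra \textbf{205}
(2006), 117--145.

\bibitem[BM]{BM} S.~Berman and R.~V.~Moody, \emph{Lie algebras graded by
finite root systems and the intersection matrix algebras of Slodowy}, Invent.
Math. \textbf{108} (1992), 323--347.

\bibitem[BDS]{BDS} L.~Boelaert, T.~De Medts and A.~Stavrova, \emph{Moufang
sets and structurable division algebras}, Mem. Amer. Math. Soc. \textbf{259}
(2019), no.~1245.

\bibitem[Bo]{Bo} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer,
1991.

\bibitem[BoM]{BoM} A.~Borel and G.~D.~Mostow, \emph{On semi-simple
automorphisms of Lie algebras}, Ann. of Math. \textbf{61} (1955), 389--405.

\bibitem[BK]{BK} R.~H.~Bruck and E.~Kleinfeld, \emph{The structure of
alternative division rings}, Proc. Amer. Math. Soc. \textbf{2} (1951),
878--890.

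\bibitem[Ca]{Ca} R.~W.~Carter, \emph{Simple groups of Lie type}, Wiley, 1972.

\bibitem[CGP]{CGP} B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive
groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en
groupes}, Lecture Notes in Math. 151--153, Springer, 1970.

\bibitem[Hi]{Hi} G.~Hiss, \emph{Die adjungierten Darstellungen der
Chevalley-Gruppen}, Arch. Math. \textbf{42} (1984), 408--416.

\bibitem[KY]{KY} M.~Kochetov and V.~Yadav, \emph{Gradings by cyclic groups on
classical simple Lie algebras in prime characteristics}, arXiv:2608.05023.

\bibitem[La]{La} M.~Larsen, appendix to R.~L.~Griess and A.~J.~E.~Ryba,
\emph{Embeddings of $\PGL_2(31)$ and $\SL_2(32)$ in $E_8(\mathbb C)$}, Duke
Math. J. \textbf{94} (1998), 181--211.

\bibitem[Lo]{Lo} O.~Loos, \emph{Jordan pairs}, Lecture Notes in Math. 460,
Springer, 1975.

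\bibitem[Na]{Na} K.~Naoi, \emph{Multiloop Lie algebras and the construction of
extended affine Lie algebras}, J. Algebra \textbf{323} (2010), 2103--2129.

\bibitem[N1]{N1} E.~Neher, \emph{Lie tori}, C. R. Math. Acad. Sci. Soc. R.
Can. \textbf{26} (2004), 84--89.

\bibitem[N2]{N2} E.~Neher, \emph{Extended affine Lie algebras and other
generalizations of affine Lie algebras -- a survey}, arXiv:0805.3460.

\bibitem[NT]{NT} E.~Neher and M.~Toc\'on, \emph{Lie tori of type $B_2$ and
graded-simple Jordan structures covered by a triangle}, J. Algebra
\textbf{344} (2011), 78--113.

\bibitem[Se]{Se} C.~S.~Seshadri, \emph{Geometric reductivity over arbitrary
base}, Adv. Math. \textbf{26} (1977), 225--274.

\bibitem[Sta]{Sta} A.~Stavrova, \emph{5-graded simple Lie algebras,
structurable algebras, and Kantor pairs}, arXiv:1712.05288.

\bibitem[St]{St} R.~Steinberg, \emph{Automorphisms of classical Lie algebras},
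Pacific J. Math. \textbf{11} (1961), 1119--1129.

\bibitem[Y1]{Y1} Y.~Yoshii, \emph{Coordinate algebras of extended affine Lie
algebras of type $A_1$}, J. Algebra \textbf{234} (2000), 128--168.

\bibitem[Y2]{Y2} Y.~Yoshii, \emph{Lie tori---a simple characterization of
extended affine Lie algebras}, Publ. Res. Inst. Math. Sci. \textbf{42} (2006),
739--762.

\end{thebibliography}
\end{document}
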